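\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\js}{\langle s\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\title{The BCS Energy Gap at Low Density\\ for General Potentials and All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the low density asymptotics of the BCS energy gap $\Xi$ for every
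potential $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ that has negative scattering length
and neither bound states nor a zero-energy resonance. No symmetry, sign or
smallness condition is imposed. For small chemical potential $\mu$ the minimiser
of the BCS functional is unique up to a phase, and
\[
  \Xi(T)=T_c\,f(T/T_c)\,(1+o(1))
\]
uniformly in $0\le T<T_c$, with a universal function $f$. Under a moment
condition we compute the leading corrections. For radial, exponentially decaying
potentials we expand the exponent in the formula for $\Xi(0)$ in a convergent
series in $\sqrt\mu$, with an exponentially small remainder.
\end{abstract}

\section{Introduction and Main Results}

In BCS theory \cite{BCS}, pairing in a Fermi gas at temperature $T\ge0$ and
chemical potential $\mu>0$ is described by the gap equation
\[
  \Delta(p)=-\frac1{(2\pi)^{3/2}}\int_{\R^3}\hat V(p-q)\frac{\Delta(q)}{K_T^\Delta(q)}\ud q,
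  \qquad K_T^\Delta=\frac{E}{\tanh(E/2T)}.
\]
Here $E(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}$, $K_0^\Delta=E$, and
$\hat V(p)=(2\pi)^{-3/2}\int V(x)e^{-ipx}\ud x$. We write $K_T$ when $\Delta=0$, and
functions of $p$ act as Fourier multipliers. The relevant solutions come from
minimisers of the BCS functional, which is recalled at the end of this section.
By \cite{HHSS} they are non-zero exactly when $T$ is below the critical temperature
\[
  T_c=\inf\{T>0: K_T+V\ge0\}.
\]
Our subject is the energy gap $\Xi(T)=\inf_pE(p)$ in the low density limit, in
which $\mu\to0$ and $V$ is fixed.

Hainzl and Seiringer \cite{HSlow} found the asymptotics of $T_c$ in this limit.
They assume that $(1+|x|)V\in L^1\cap L^{3/2}$, that $p^2+V$ has no bound state or
resonance, and that the scattering length $a$ is negative. Lauritsen \cite{Lau}
then proved the formula
\begin{equation}\label{eq:old}
  \Xi(0)=\mu\left(8e^{-2}+o(1)\right)\exp\Big(\frac{\pi}{2\sqrt\mu\,a}\Big),
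\end{equation}
predicted in \cite{Leg}, under three further hypotheses: $V$ is radial,
$\hat V\le0$ with $\hat V(0)<0$, and $\norm V_{L^{3/2}}$ is smaller than the Sobolev
constant. The sign condition makes the minimiser unique \cite{HSweak} and is used in
the a priori bounds of \cite{Lau}. It excludes the square well and all continuous
potentials with a repulsive core. To our knowledge, \eqref{eq:old} under these
hypotheses is the best available result on the gap at low density.

Related results concern other limits. The gap at $T=0$ was computed at weak
coupling in \cite{HSweak} and at high density in \cite{HLhigh}. Its dependence on $T$
was found at weak coupling by Langmann and Triola \cite{LT} and by Henheik and
Lauritsen \cite{HLuniv}. In three dimensions \cite{HLuniv} again assumes that $V$ is
radial with $\hat V\le0$, and its estimates leave out a window of temperatures near $T_c$.

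We remove all three further hypotheses of \cite{Lau}, treat all $T<T_c$ uniformly,
and determine the $o(1)$ in \eqref{eq:old}. To include slowly decaying potentials we
use a scattering length at non-zero momentum.

\begin{defn}
Let $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ be real-valued and put $V^{1/2}=\sgn(V)|V|^{1/2}$.
For a function $g$ on $\R^3$, let $B[g]$ be the operator with kernel
$V^{1/2}(x)g(x-y)|V|^{1/2}(y)$. For $k\ge0$ set
\[
  G_k=B\Big[\frac{\cos k|x|}{4\pi|x|}\Big],\qquad J_k=B\big[j(k|x|)\big],\qquad j(b)=\frac{\sin b}{b}.
\]
We call $V$ \emph{admissible} if the spectrum of $G_0=V^{1/2}p^{-2}|V|^{1/2}$ lies in
$(-1,\infty)$ and the scattering length of \cite[Definition 2]{HSlow},
\[
  a=\frac1{4\pi}\ip{|V|^{1/2}}{(1+G_0)^{-1}V^{1/2}},
\]
is negative. For such $V$ and small $k$, we denote by $4\pi a_k$ the eigenvalue of
$(1+G_k)^{-1}J_k$ closest to $4\pi a$.
\end{defn}

\noindent
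As $k\to0$, the operator $(1+G_k)^{-1}J_k$ converges in norm to the rank one operator
$(1+G_0)^{-1}J_0$, whose non-zero eigenvalue is $4\pi a$. It also commutes with complex
conjugation. Hence $a_k$ is well defined and real, and $a_k\to a$. For radial $V$ one
has $a_k=-\tan\delta_0(k)/k$, with $\delta_0$ the $s$-wave phase shift; see the remark
after Proposition~\ref{prop:M}.

The temperature enters through the universal function of \cite{LT,HLuniv}. For
$0\le t<1$, the number $f(t)>0$ is defined by
\begin{equation}\label{eq:f}
  \int_\R\left[\chi_t\big(s^2+f(t)^2\big)-\chi_1(s^2)\right]\ud s=0,
  \qquad \chi_t(y)=\frac{\tanh(\sqrt y/2t)}{\sqrt y},
\end{equation}
where $\chi_0(y)=y^{-1/2}$. One has $f(0)=\pi e^{-\gamma}$, with $\gamma$ Euler's constant.

\begin{thm}\label{thm:main}
Let $V$ be admissible. For all sufficiently small $\mu$ we have $T_c>0$, and for every
$0\le T<T_c$ the BCS functional has a minimiser, unique up to a constant phase.
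As $\mu\to0$,
\begin{equation}\label{eq:main}
  \Xi(T)=T_c\,f(T/T_c)\,(1+o(1)),\qquad
  T_c=\mu\Big(\frac8\pi e^{\gamma-2}+o(1)\Big)\exp\Big(\frac{\pi}{2\sqrt\mu\,a_{\sqrt\mu}}\Big),
\end{equation}
uniformly in $0\le T<T_c$. If $|x|V\in L^1$, then $a_{\sqrt\mu}$ may be replaced by $a$.
In particular, \eqref{eq:old} holds for every admissible $V$ with $|x|V\in L^1$.
\end{thm}

\noindent
Thus \eqref{eq:old} holds on a class of potentials containing the whole class for which
\cite{HSlow} computes $T_c$. Since the error in \eqref{eq:main} is relative, the theorem
also describes how the gap closes at $T_c$.

\begin{cor}\label{cor}
For every admissible $V$,
\[
  \lim_{\mu\to0}\frac{\Xi(0)}{T_c}=\pi e^{-\gamma},\qquad
  \lim_{\substack{\mu\to0\\ T/T_c\nearrow1}}\frac{\Xi(T)}{T_c\sqrt{1-T/T_c}}
  =\sqrt{\frac{8\pi^2}{7\zeta(3)}},
\]
with no condition on the relative speed of the two limits.
\end{cor}

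\noindent
To state the corrections, let $\rho=(4\pi a)^{-1}|V|^{1/2}(1+G_0)^{-1}V^{1/2}$. This is
$V$ times the zero-energy scattering solution, normalised so that $\int\rho=1$.
If $|x|^2V\in L^1$, then $|x|^2\rho\in L^1$ by Proposition~\ref{prop:moments}. We then
define the effective range $r_e$ and a $3\times3$ matrix $Q$ by
\begin{align*}
  r_e&=\iint\rho(x)\rho(y)\Big(|x-y|-\frac{|x-y|^2}{3a}\Big)\ud x\ud y,\\
  Q&=\frac12\iint\rho(x)\rho(y)\,(x-y)(x-y)^{\mathsf T}\ud x\ud y.
\end{align*}
Finally, put $q=\frac12\big(\lambda_{\max}(Q)-\frac13\tr Q\big)\ge0$, where
$\lambda_{\max}$ is the largest eigenvalue.

\begin{thm}\label{thm:fine}
Let $V$ be admissible. The following hold as $\mu\to0$, uniformly in $0\le T<T_c$.
\begin{enumerate}
\item[(i)] If $|x|^2V\in L^1$, then $\Xi(T)=T_c\,f(T/T_c)\,(1-q\mu+o(\mu))$, and
\begin{align*}
  \Xi(0)&=8e^{-2}\mu\exp\Big(\frac{\pi}{2\sqrt\mu\,a_{\sqrt\mu}}
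        +\Big(\frac29\tr Q-q\Big)\mu+o(\mu)\Big)\\
  &=8e^{-2}\mu\exp\Big(\frac{\pi}{2\sqrt\mu\,a}-\frac\pi4r_e\sqrt\mu+o(\sqrt\mu)\Big).
\end{align*}
\item[(ii)] If $V$ is radial, then $\Xi(T)=T_c\,f(T/T_c)\,(1+O(T_c/\mu))$.
\item[(iii)] If $V$ is radial and $e^{\kappa|x|}V\in L^1$ for some $\kappa>0$, then
\[
  \Xi(0)=8e^{-2}\mu\exp\Big(\frac{\pi}{2\sqrt\mu\,a}+\sum_{n\ge1}c_n\mu^{n/2}\Big)
  \Big(1+O\big(e^{\pi/(2\sqrt\mu\,a)}\big)\Big),
\]
where the series converges for small $\mu$, its coefficients depend only on $V$, and
$c_1=-\pi r_e/4$.
\end{enumerate}
\end{thm}

\noindent
The error in (ii) is exponentially small. Radial symmetry cannot be dropped there.
Indeed, take $V=-\lambda e^{-x\cdot Ax}$, with $A$ a positive definite matrix that is
not a multiple of the identity. As $\lambda\to0$ we have $G_0\to0$, and so
$Q\to A^{-1}/2$. For small $\lambda>0$ this potential is therefore admissible with
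$q>0$, and by (i) the deviation from universality is exactly of order $\mu$.
For formal treatments of phase shift and effective range corrections in the physics
literature, see \cite{KKC,PB}. We do not consider $a\ge0$ or the resonant case.

It remains to specify the BCS functional \cite{HHSS,HS16}. It is
\[
  \mathcal F_T(\nu,\alpha)=\int(p^2-\mu)\nu\ud p+T\int\tr(\Gamma\log\Gamma)\ud p+\int V|\alpha|^2\ud x,
  \qquad \Gamma=\begin{pmatrix}\nu&\hat\alpha\\ \overline{\hat\alpha}&1-\nu\end{pmatrix},
\]
defined for $\nu\in L^1(\R^3,(1+p^2)\ud p)$ and $\alpha\in H^1(\R^3)$ with
$0\le\Gamma(p)\le1$. The gap function of a minimiser is $\Delta=-2\widehat{V\alpha}$.
At $T=0$, minimising over $\nu$ gives the functional of \cite{Lau} up to an additive
constant.

\section{Proof}

Instead of estimating an unknown minimiser, we construct a solution of the gap equation
for which $K_T^\Delta+V\ge0$, and show that it is the only minimiser. This avoids the
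a priori bounds for which \cite{Lau} needs its additional hypotheses.

We first prove the criterion for minimality. Next we reduce its hypothesis to one scalar
equation, building on the Birman--Schwinger decomposition of \cite{HSlow}, and use this
to compute $T_c$. We then solve the gap equation by a fixed point argument for the
amplitude and the shape of $\Delta$. Such a splitting of $\Delta$ goes back to
\cite{KKC}, and subtracting the equation at $T_c$ from the one at $T$ is the idea used in
\cite{LT,HLuniv}. Here the subtraction is done through the exact identity
\eqref{eq:identity}. Every error term then carries the factor $f(T/T_c)^2$, which gives
the uniformity up to $T_c$.

Throughout, $V$ is admissible, $k=\sqrt\mu$ is small, $\xi=p^2-\mu$ and
$\js=\sqrt{1+s^2}$. Constants $c,C>0$ and all error terms may depend on $V$, but are
uniform in the temperature and in the auxiliary parameters. Operators $K+V$ are
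understood as quadratic forms on $H^1$.

The following criterion is known in essence, see \cite{HS16,DGHL}. We include a direct proof.

\begin{prop}\label{prop:min}
Let $T\ge0$, and let $\Delta$ be bounded, continuous and without zeros on $\{p^2=\mu\}$.
Put $K=K_T^\Delta$, $\hat\alpha_0=\Delta/(2K)$ and $\nu_0=\frac12-\xi/(2K)$. Suppose that
$K+V\ge0$ and that its kernel is spanned by $\alpha_0\in H^1$. Then the minimisers of
$\mathcal F_T$ are exactly the pairs $(\nu_0,e^{i\vartheta}\alpha_0)$, $\vartheta\in\R$, and
$\Delta=-2\widehat{V\alpha_0}$.
\end{prop}

\begin{proof}
The last claim is the equation $(K+V)\alpha_0=0$. The eigenvalues of $\Gamma$ are
$\frac12\pm\sqrt y$, where $y=(\nu-\frac12)^2+|\hat\alpha|^2\le\frac14$. For
$(\nu_0,\alpha_0)$ this quantity is $y_0=E^2/(4K^2)\le\frac14$. We have
$\nu_0(1-\nu_0)=|\hat\alpha_0|^2+\frac14-y_0$, where $\frac14-y_0$ vanishes or decays
exponentially, and $\nu_0\le\frac12$ for $\xi>0$. So $(\nu_0,\alpha_0)$ lies in the domain
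of $\mathcal F_T$.

Now $\tr(\Gamma\log\Gamma)=\Lambda(y)$, where
\[
  \Lambda(y)=-\log2+\sum_{n\ge1}\frac{(4y)^n}{2n(2n-1)},\qquad
  \Lambda'(y)=\frac{\artanh(2\sqrt y)}{\sqrt y}.
\]
The function $\Lambda$ is strictly convex, and $T\Lambda'(y_0)=K$ for $T>0$. Hence
\[
  T\Lambda(y)-T\Lambda(y_0)\ge K(y-y_0),
\]
with equality only if $y=y_0$. This remains true for $T=0$, since then $y_0=\frac14$ and
$K>0$. Using $\xi=-2K(\nu_0-\frac12)$ we find
\[
  \xi(\nu-\nu_0)+K(y-y_0)=K(\nu-\nu_0)^2+K\big(|\hat\alpha|^2-|\hat\alpha_0|^2\big).
\]
Integrating, and using $(K+V)\alpha_0=0$, gives
\[
  \mathcal F_T(\nu,\alpha)-\mathcal F_T(\nu_0,\alpha_0)\ge\int K(\nu-\nu_0)^2\ud p+\ip{\alpha}{(K+V)\alpha}\ge0.
\]
If the left side vanishes, then $\nu=\nu_0$, $\alpha$ is a multiple of $\alpha_0$, and
$y=y_0$ almost everywhere. The multiple therefore has modulus one.
\end{proof}

\noindent
We turn to the scalar equation. Write $v=|V|^{1/2}$ and $V^{1/2}=\sigma v$, where
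$\sigma=\sgn V$ and we set $\sigma=1$ on $\{V=0\}$. Let $\norm\cdot_2$ be the
Hilbert--Schmidt norm. By the Hardy--Littlewood--Sobolev inequality
$\norm{G_0}_2<\infty$, and clearly
\begin{equation}\label{eq:HS}
  \norm{B[g]}_2\le\norm V_{L^1}\norm g_{L^\infty}.
\end{equation}
Set
\[
  m_*=-\frac1{4\pi a}>0,\qquad B_*=G_0+m_*J_0,\qquad \U=\{B:\norm{B-B_*}_2<\eta\},
\]
where $\eta>0$ is small and depends only on $V$. For $B=B_*+A\in\U$ define
\[
  \tau_B=\ip v{(1+G_0+A)^{-1}V^{1/2}},\qquad
  \phi_B=\frac{(1+G_0+A)^{-1}V^{1/2}}{\tau_B},\qquad h(B)=m_*+\frac1{\tau_B}.
\]
Since $\tau_{B_*}=4\pi a\ne0$, for small $\eta$ the maps $h$ and $B\mapsto\phi_B\in L^2$
are analytic, bounded and Lipschitz on $\U$. They satisfy
\begin{equation}\label{eq:grushin}
  (1+B)\phi_B=h(B)V^{1/2},\qquad\ip v{\phi_B}=1,\qquad h(B_*)=0,\qquad v\phi_{B_*}=\rho.
\end{equation}
Let $\U_0$ be the set of $B[g]\in\U$ with $g$ real and even. For $B\in\U_0$ the operator
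$\sigma B$ is self-adjoint, and $h(B)$ and $\phi_B$ are real.

\begin{prop}\label{prop:h}
If $\eta$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] For $B,B'\in\U_0$,
\begin{equation}\label{eq:identity}
  h(B)-h(B')=\ip{\phi_{B'}}{\sigma(B-B')\phi_B}.
\end{equation}
\item[(b)] For $B\in\U$, the kernel of $1+B$ is non-trivial if and only if $h(B)=0$.
\item[(c)] Let $K(p)/(1+p^2)$ be bounded above and below by positive numbers. If
$B=V^{1/2}K^{-1}v$ lies in $\U$ and $h(B)=0$, then $K+V\ge0$, and its kernel is spanned by
$K^{-1}v\phi_B\in H^1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{eq:grushin}, $\ip{\phi_{B'}}{\sigma(1+B)\phi_B}=h(B)$. By self-adjointness,
$\ip{\phi_{B'}}{\sigma(1+B')\phi_B}=h(B')$. Subtract the two.

(b) If $(1+B)\phi=0$, then $(1+G_0+A)\phi=-m_*\ip v\phi V^{1/2}$, so $\phi$ is a multiple
of $\phi_B$. The claim now follows from \eqref{eq:grushin}.

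(c) We use that $XY$ and $YX$ have the same non-zero eigenvalues, with eigenspaces of equal
dimension. For compact $P\ge0$, the self-adjoint operator $S(P)=P^{1/2}\sigma P^{1/2}$ is
norm continuous in $P$ and has the same non-zero eigenvalues as $\sigma P$. For $m\ge0$
let $P_m=\sigma(G_0+mJ_0)\ge0$. The operator
\[
  1+G_0+mJ_0=(1+G_0)\big(1+m(1+G_0)^{-1}J_0\big)
\]
is invertible for $0\le m<m_*$ and has a one-dimensional kernel for $m=m_*$. The spectrum
of $S(P_0)$ lies in $(-1,\infty)$. By continuity in $m$, the lowest eigenvalue of
$S(P_{m_*})$ is thus $-1$, and it is simple.

Since $\sigma B=vK^{-1}v\ge0$, the min-max principle shows that, for small $\eta$, the
operator $S(\sigma B)$ has at most one eigenvalue in $(-\infty,-1]$, counted with
multiplicity. By (b), $-1$ is an eigenvalue. The operator $X=vK^{-1/2}$ is bounded by
Sobolev's inequality, and compact because $XX^*=\sigma B$ is. Moreover
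$K^{-1/2}VK^{-1/2}=X^*\sigma X$ has the same non-zero eigenvalues as $B$. Hence $K+V\ge0$,
with a one-dimensional kernel. Finally $K^{-1}v\phi_B=K^{-1/2}X^*\phi_B\in H^1$, and
$(K+V)K^{-1}v\phi_B=v(1+B)\phi_B=0$.
\end{proof}

\noindent
The moment conditions on $V$ enter through the next statement.

\begin{prop}\label{prop:moments}
Let $\ell\in\{1,2\}$, assume $|x|^\ell V\in L^1$, and fix $C_0\ge m_*$. Consider the
operators $B=B[g]\in\U$ with $|g(x)|\le(4\pi|x|)^{-1}+C_0$. The functions $v\phi_B$ are
bounded in $L^1((1+|x|)^\ell\ud x)$, and they converge to $\rho$ in this space as $B\to B_*$.
\end{prop}

\begin{proof}
Let $N$ have kernel $v(x)1_{\{|x-y|<d\}}(4\pi|x-y|)^{-1}v(y)$. By dominated convergence we
may fix $d\in(0,1)$ with $\norm N_2\le\frac14$. From \eqref{eq:grushin} we get the pointwise
bound $|\phi_B|\le Cv+N|\phi_B|$. The bounded weight $\beta=\min\{(1+|x|)^{\ell/2},L\}$
satisfies $\beta(x)\le2\beta(y)$ for $|x-y|<1$. Therefore
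\[
  \norm{\beta\phi_B}_{L^2}\le C\norm{\beta v}_{L^2}+\tfrac12\norm{\beta\phi_B}_{L^2}.
\]
Absorbing the last term and letting $L\to\infty$ gives
$\norm{(1+|x|)^{\ell/2}\phi_B}_{L^2}\le C$. By the Cauchy--Schwarz inequality, for all $Z\ge0$,
\[
  \int_{|x|>Z}(1+|x|)^\ell|v\phi_B|\ud x\le C\Big(\int_{|x|>Z}(1+|x|)^\ell|V|\ud x\Big)^{1/2}.
\]
This gives boundedness and uniformly small tails. The convergence follows, because
$\phi_B\to\phi_{B_*}$ in $L^2$.
\end{proof}

\noindent
We now expand the kernel of $K_T^{-1}$. Since $|j|\le1$ and $|bj'(b)|\le2$, we have
\begin{equation}\label{eq:jLip}
  |j(\tau b)-j(b)|\le2\min\{1,|\log\tau|\}\le C|\tau^2-1|\qquad\text{for all }\tau,b>0.
\end{equation}
Hence the function
\[
  w(b)=\int_0^1\frac{j(\tau b)-j(b)}{1-\tau^2}\,\tau^2\ud\tau
\]
is bounded on $\R$. Inserting the power series of $j$ shows that $w$ is entire, with
$|w(b)|\le e^{|b|}$ and $w(b)=b^2/18+O(b^4)$. We set $W_k=\pi^{-2}k\,B[w(k|x|)]$. By
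\eqref{eq:HS} and dominated convergence,
\begin{equation}\label{eq:small}
  \norm{G_k-G_0}_2=O(k),\qquad\norm{J_k-J_0}_2=o(1),\qquad\norm{W_k}_2=o(k).
\end{equation}
We also need the classical integral
\begin{equation}\label{eq:tanh}
  \int_0^L\frac{\tanh(s/2)}s\ud s=\log\frac{2e^\gamma L}\pi+O(e^{-L}),\qquad L\ge1.
\end{equation}

\begin{prop}\label{prop:kernel}
For $0<T\le\mu$, the operator $K_T^{-1}$ is convolution with a radial function $g_T$, and
uniformly in $r=|x|>0$,
\[
  g_T(r)=\frac{\cos kr}{4\pi r}+m\,j(kr)+\frac k{\pi^2}w(kr)+O\Big(\frac{kT}\mu\Big),
  \qquad m=\frac k{2\pi^2}\log\frac{8e^{\gamma-2}\mu}{\pi T}.
\]
\end{prop}

\begin{proof}
As $K_T^{-1}-p^{-2}$ is integrable,
\[
  g_T(r)=\frac1{4\pi r}+\frac1{2\pi^2}\int_0^\infty j(pr)\Big(\frac{p^2\tanh(\xi/2T)}{\xi}-1\Big)\ud p.
\]
We use the standard principal value integrals
\[
  \frac1{2\pi^2}\,\mathrm{p.v.}\!\int_0^\infty j(pr)\frac\mu\xi\ud p=\frac{\cos kr-1}{4\pi r},
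  \qquad \mathrm{p.v.}\!\int_0^\infty\frac{\mathrm dp}\xi=0.
\]
The first one gives
\[
  g_T(r)-\frac{\cos kr}{4\pi r}
  =\frac1{2\pi^2}\,\mathrm{p.v.}\!\int_0^\infty j(pr)\frac{\tanh(\xi/2T)-1}\xi\,p^2\ud p.
\]
Split $j(pr)=j(kr)+[j(pr)-j(kr)]$. By \eqref{eq:jLip} the bracket is bounded by
$C|\xi|/\mu$. In its contribution we may thus replace $\tanh(\xi/2T)$ by $\sgn\xi$, with an
error of at most $C\mu^{-1}\int_0^\infty e^{-|\xi|/T}p^2\ud p\le CkT/\mu$. What remains is
$\pi^{-2}k\,w(kr)$.

By the second principal value integral and the substitution $x=\xi/\mu$, the coefficient of
$j(kr)$ is
\[
  \frac k{4\pi^2}\int_{-1}^\infty\Big(\frac{\sqrt{1+x}\,\tanh(\mu x/2T)}x-\frac1{\sqrt{1+x}}\Big)\ud x.
\]
This is the integral evaluated in \cite{HSweak}; we keep track of the error. By
\eqref{eq:tanh},
\[
  \int_{-1}^1\frac{\tanh(\mu x/2T)}{x}\ud x=2\log\frac{2e^\gamma\mu}{\pi T}+O(T/\mu).
\]
After subtracting this part we may again replace $\tanh$ by $\sgn$, with error $O(T/\mu)$.
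We are left with
\[
  \int_{-1}^1\Big(\frac{\sqrt{1+x}-1}{|x|}-\frac1{\sqrt{1+x}}\Big)\ud x
  +\int_1^\infty\frac{\mathrm dx}{x\sqrt{1+x}}=4\log2-4.
\]
So the coefficient is $m+O(kT/\mu)$.
\end{proof}

\noindent
Fix a compact interval $I\subset(0,\infty)$ centred at $m_*$, so short that
$|m-m_*|\norm V_{L^1}\le\eta/2$ on $I$. By \eqref{eq:small}, for small $k$ and all $m\in I$
the operators $G_k+mJ_k$ and $G_k+mJ_k+W_k$ lie in $\U_0$. We write $\theta=T_c/\mu$.

\begin{prop}\label{prop:Tc}
For small $k$, the equation $h(G_k+mJ_k+W_k)=0$ has a unique solution $m=M(k)$ in $I$, and
$M(k)\to m_*$. Moreover $0<\theta\le Ce^{-c/k}$ and
\begin{equation}\label{eq:Tc}
  T_c=\frac8\pi e^{\gamma-2}\mu\,e^{-2\pi^2M(k)/k}\,(1+O(\theta)).
\end{equation}
The operator $B_c=V^{1/2}K_{T_c}^{-1}v$ lies in $\U_0$, satisfies $h(B_c)=0$, and tends to $B_*$.
\end{prop}

\begin{proof}
Put $H(m)=h(G_k+mJ_k+W_k)$. For all $B,B'\in\U_0$ we have
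$\ip{\phi_{B'}}{\sigma J_0\phi_B}=1$. So \eqref{eq:identity} and \eqref{eq:small} give
\begin{equation}\label{eq:slope}
  H(m)-H(m')=(m-m')(1+o(1))\quad\text{on }I,\qquad H(m_*)=o(1).
\end{equation}
This proves the first claim.

For $m\in I$ let $T(m)=\frac8\pi e^{\gamma-2}\mu e^{-2\pi^2m/k}$. By
Proposition~\ref{prop:kernel} and \eqref{eq:HS}, the operator $B[g_{T(m)}]$ lies in $\U_0$ and
\[
  h\big(B[g_{T(m)}]\big)=H(m)+O\big(kT(m)/\mu\big).
\]
The left side is continuous in $m$, and by \eqref{eq:slope} it changes sign on $I$. Let $m_c$
be a zero. By Proposition~\ref{prop:h}(c), $K_{T(m_c)}+V$ is non-negative and has a
non-trivial kernel. Since $K_T(p)$ is strictly increasing in $T$, it follows that
$T_c=T(m_c)$. Finally \eqref{eq:slope} gives $m_c=M(k)+O(k\theta)$, which implies the
remaining claims.
\end{proof}

\begin{prop}\label{prop:M}
Let $m_k=-1/(4\pi a_k)$. Then $M(k)=m_k+o(k)$. In addition:
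\begin{enumerate}
\item[(a)] If $|x|V\in L^1$, then $m_k=m_*+o(k)$.
\item[(b)] If $|x|^2V\in L^1$, then
\[
  m_k=m_*+\frac{r_e}{8\pi}k^2+o(k^2),\qquad M(k)=m_k-\frac{\tr Q}{9\pi^2}k^3+o(k^3).
\]
\item[(c)] If $e^{\kappa|x|}V\in L^1$ for some $\kappa>0$, then $M$ extends analytically to a
neighbourhood of $k=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B=G_k+m_kJ_k$ and $B'=G_k+M(k)J_k+W_k$. Both tend to $B_*$ and are of the form
considered in Proposition~\ref{prop:moments}. By the definition of $a_k$, the operator $1+B$
has a kernel, so $h(B)=0=h(B')=h(B_*)$. Applying \eqref{eq:identity} to the pairs $B',B$ and
$B,B_*$ gives
\begin{align}
  (M(k)-m_k)(1+o(1))&=-\ip{\phi_B}{\sigma W_k\phi_{B'}},\label{eq:M1}\\
  m_k-m_*&=-\iint\rho(x)\,e_k(|x-y|)\,(v\phi_B)(y)\ud x\ud y,\label{eq:M2}
\end{align}
where
\[
  e_k(r)=\frac{\cos kr-1}{4\pi r}+m_k\big(j(kr)-1\big).
\]
The first claim follows from \eqref{eq:M1} and \eqref{eq:small}.

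For $\ell=1,2$ we have $|e_k(r)|\le Ck^\ell(1+r)^\ell$. If $|x|^\ell V\in L^1$, then by
Proposition~\ref{prop:moments} we may replace $v\phi_B$ by $\rho$ in \eqref{eq:M2}, with error
$o(k^\ell)$. Pointwise in $r$,
\[
  k^{-1}e_k(r)\to0,\qquad k^{-2}e_k(r)\to-\frac1{8\pi}\Big(r-\frac{r^2}{3a}\Big).
\]
Dominated convergence gives (a) and the first formula of (b). In the same way,
$|w(kr)|\le Ck^2r^2$ and $k^{-2}w(kr)\to r^2/18$ yield
\[
  k^{-3}\ip{\phi_B}{\sigma W_k\phi_{B'}}\to\frac1{18\pi^2}\iint\rho(x)\rho(y)|x-y|^2\ud x\ud y
  =\frac{\tr Q}{9\pi^2}.
\]
Together with \eqref{eq:M1} this proves (b).

For (c), the functions $(\cos kr-1)/r$, $j(kr)$ and $w(kr)$ are entire in $k$ and bounded by
$(1+|k|)e^{|k|r}$. Hence $G_k+mJ_k+W_k$ is an analytic function of $(k,m)$ for
$|k|<\kappa/2$, with values in the Hilbert--Schmidt operators. At $k=0$ we have
$h(G_0+mJ_0)=m-m_*$ by \eqref{eq:identity}. The analytic implicit function theorem gives an
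analytic zero $m(k)$ with $m(0)=m_*$. By its local uniqueness, $m(k)=M(k)$ for small $k>0$.
\end{proof}

\noindent
We remark that this also identifies $a_k$ for radial $V$. Write $G_k+m_kJ_k=B[g]=B$. Then
$\Phi=-g*(v\phi_B)$ is radial and satisfies $V\Phi=v\phi_B$, so $(p^2+V)\Phi=k^2\Phi$. At
infinity, $|x|\Phi(x)$ is a non-zero multiple of $\cos k|x|-(ka_k)^{-1}\sin k|x|+o(1)$. Thus
$k\cot\delta_0(k)=-1/a_k$.

We come to the non-linear problem, and begin with bounds on the integrand of \eqref{eq:f}
that are uniform in $t$.

\begin{prop}\label{prop:f}
Equation \eqref{eq:f} defines a decreasing function $f$ on $[0,1)$, with
$f(0)=\pi e^{-\gamma}$ and $f(t)^2/(1-t)\to8\pi^2/(7\zeta(3))$ as $t\to1$. Put
\[
  \psi_t(s,y)=\frac{\chi_t(s^2+f(t)^2y)-\chi_1(s^2)}{f(t)^2},\qquad
  \Psi_t(y)=\int_\R\psi_t(s,y)\ud s.
\]
The following hold uniformly in $t\in[0,1)$. If $y\ge\frac1{16}$, or if $y\ge0$ and $|s|\ge1$, then
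\begin{equation}\label{eq:psi}
  |\partial_y\psi_t(s,y)|\le C\js^{-3},\qquad|\psi_t(s,y)|\le C(1+y)\js^{-3}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Psi}
  \Psi_t(1)=0,\qquad c\le-\Psi_t'\le C\quad\text{and}\quad|\Psi_t''|\le C\quad\text{on }[\tfrac1{16},16].
\end{equation}
\end{prop}

\begin{proof}
For $t>0$ we have the partial fraction expansion
$\chi_t(y)=4t\sum_{n\ge0}(y+\pi^2t^2(2n+1)^2)^{-1}$. Differentiating and comparing the sums
with integrals gives
\begin{equation}\label{eq:chi}
  c(y+t^2)^{-3/2}\le-\chi_t'(y)\le C(y+t^2)^{-3/2},\qquad|\chi_t''(y)|\le C(y+t^2)^{-5/2}.
\end{equation}
These bounds are obvious for $t=0$. The function
$F_t(y)=\int_\R[\chi_t(s^2+y)-\chi_1(s^2)]\ud s$ therefore satisfies
\begin{equation}\label{eq:F}
  \frac c{y+t^2}\le-F_t'(y)\le\frac C{y+t^2},\qquad|F_t''(y)|\le\frac C{(y+t^2)^2}.
\end{equation}
By \eqref{eq:tanh}, $F_t(0)=2\log(1/t)$ for $t>0$, and $F_0(y)=2\log(\pi e^{-\gamma}/\sqrt y)$.
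So $F_t$ has a unique zero $f(t)^2>0$, and $f(0)=\pi e^{-\gamma}$. The function $f$ decreases
because $F_t$ decreases in $t$. As $t\to1$ we have $f(t)\to0$ by \eqref{eq:F}. The series for
$\chi_t$ gives $-F_t'(y)\to7\zeta(3)/(4\pi^2)$ as $(t,y)\to(1,0)$, and the stated limit follows.

By \eqref{eq:F} we also have $2\log(1/t)\le Cf(t)^2/t^2$. Together with the monotonicity of
$f$ this gives, on all of $[0,1)$,
\begin{equation}\label{eq:flow}
  c(1-t)\le f(t)^2\le C,\qquad t^2+f(t)^2\ge c.
\end{equation}
Since $\Psi_t(y)=f(t)^{-2}F_t(f(t)^2y)$, we obtain \eqref{eq:Psi} from \eqref{eq:F} and
\eqref{eq:flow}. The first bound in \eqref{eq:psi} follows from \eqref{eq:chi} and
\eqref{eq:flow}. It then suffices to prove the second bound at $y=1$. For $Y=s^2+f(t)^2$,
using $\cosh^{-2}(b/2)\le C(1+b)^{-3}$ and \eqref{eq:flow},
\[
  0\le\chi_t(Y)-\chi_1(Y)=\int_t^1\frac{\mathrm d\tau}{2\tau^2\cosh^2(\sqrt Y/2\tau)}
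  \le\frac{C(1-t)}{(t+\sqrt Y)^3}\le Cf(t)^2\js^{-3}.
\]
Also $|\chi_1(Y)-\chi_1(s^2)|\le Cf(t)^2\js^{-3}$ by \eqref{eq:chi}. Adding the two estimates
finishes the proof.
\end{proof}

\noindent
Fix $0\le T<T_c$, and write $t=T/T_c$ and $f=f(t)$. We use the coordinates
\[
  p=k\sqrt{1+\theta s}\;\omega,\qquad s\ge-1/\theta,\quad\omega\in S^2.
\]
With $\mathrm d\omega$ the uniform probability measure on $S^2$, we have
\begin{equation}\label{eq:coord}
  \xi=T_cs,\qquad\frac{\mathrm dp}{(2\pi)^3}=\frac{kT_c}{4\pi^2}\sqrt{1+\theta s}\ud s\ud\omega.
\end{equation}
We call the region $|s|\le1/(2\theta)$ the \emph{shell}. In it $|p|\le2k$.

Let $R=\sup_{B\in\U}\norm{\phi_B}_{L^2}$. Let $\mathcal C$ be the set of real $\phi\in L^2$ with
$\norm\phi_{L^2}\le R$ and $\ip v\phi=1$. If $V$ is radial, we also require $\phi$ to be radial.
This set is closed, bounded and convex, and it contains $\phi_{B_c}$. For $\phi\in\mathcal C$ put
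\[
  u_\phi(p)=\int v(x)\phi(x)e^{-ipx}\ud x.
\]
Then $u_\phi$ is continuous, $|u_\phi|$ is even, and $|u_\phi|\le C$. Since
$|u_\phi(p)-1|\le R\norm{v\min\{2,|p||x|\}}_{L^2}$,
\begin{equation}\label{eq:flat}
  \sup_{\phi\in\mathcal C}\,\sup_{|p|\le2k}|u_\phi(p)-1|=o(1).
\end{equation}
For an amplitude $z\in[\frac12,2]$ and a shape $\phi\in\mathcal C$ we define
\[
  \Delta=z\,T_cf\,u_\phi,\qquad B(z,\phi)=V^{1/2}(K_T^\Delta)^{-1}v.
\]

\begin{prop}\label{prop:key}
For small $k$, the operator $B=B(z,\phi)$ lies in $\U_0$, with $\norm{B-B_c}_2\le Ck$ and
$\phi_B\in\mathcal C$. Let $\eps\ge\theta$ be such that each of the functions
$u=u_\phi,\,u_{\phi_B},\,u_{\phi_{B_c}}$ satisfies
\begin{equation}\label{eq:osc}
  |u(p)-u(k\omega)|\le\eps\js\qquad\text{in the shell}.
\end{equation}
Then, with $U=\operatorname{Re}\big(\overline{u_{\phi_{B_c}}}\,u_{\phi_B}\big)$,
\begin{equation}\label{eq:key}
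  h(B)=\frac{kf^2}{4\pi^2}\left[\int_{S^2}U(k\omega)\,\Psi_t\big(z^2|u_\phi(k\omega)|^2\big)\ud\omega+O(\eps)\right].
\end{equation}
In particular,
\begin{equation}\label{eq:rough}
  h(B)=\frac{kf^2}{4\pi^2}\left[\Psi_t(z^2)+o(1)\right].
\end{equation}
\end{prop}

\begin{proof}
By the definition of $\psi_t$,
\[
  D(p):=\frac1{K_T^\Delta(p)}-\frac1{K_{T_c}(p)}=\frac{f^2}{T_c}\,\psi_t\big(s,z^2|u_\phi(p)|^2\big).
\]
In the shell, $z^2|u_\phi|^2\in[\frac1{16},16]$ by \eqref{eq:flat}. Outside it, $|s|\ge1$.
So \eqref{eq:psi} applies everywhere, and with \eqref{eq:coord} we get
\begin{equation}\label{eq:D}
  |D(p)|\le\frac{Cf^2}{T_c}\js^{-3},\qquad\norm D_{L^1}\le Ckf^2.
\end{equation}
As $D$ is real and even, $B-B_c=B[g]$ with $g$ real and even and $\norm g_{L^\infty}\le Ck$.
Since $B_c\to B_*$, it follows that $B\in\U_0$. If $V$ is radial, then $B$ commutes with
rotations and $\phi_B$ is radial. Thus $\phi_B\in\mathcal C$.

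Because $h(B_c)=0$ and $h(B)$ is real, the identity \eqref{eq:identity} reads
\[
  h(B)=\int U D\,\frac{\mathrm dp}{(2\pi)^3}
  =\frac{kf^2}{4\pi^2}\int_{S^2}\int_{-1/\theta}^\infty
  U(p)\,\psi_t\big(s,z^2|u_\phi(p)|^2\big)\sqrt{1+\theta s}\ud s\ud\omega.
\]
By \eqref{eq:psi}, the region outside the shell contributes $O(\theta^2)$ to the double
integral. In the shell we replace $\sqrt{1+\theta s}$ by $1$ and $p$ by $k\omega$. By
\eqref{eq:psi} and \eqref{eq:osc}, this changes the integrand by at most $C\eps\js^{-2}$.
Extending the $s$-integral to $\R$ costs another $O(\theta^2)$. This proves \eqref{eq:key}.

By \eqref{eq:flat}, condition \eqref{eq:osc} always holds with some $\eps=o(1)$, and both
$U(k\omega)$ and $|u_\phi(k\omega)|$ are $1+o(1)$. With \eqref{eq:Psi} this gives \eqref{eq:rough}.
\end{proof}

\begin{prop}\label{prop:fix}
For small $k$ and every $0\le T<T_c$ there are $z\in[\frac12,2]$ and $\phi\in\mathcal C$ such
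that $B=B(z,\phi)$ satisfies $h(B)=0$ and $\phi_B=\phi$.
\end{prop}

\begin{proof}
Let $\Pi$ be the nearest point projection of $\R$ onto $[\frac12,2]$. By
Proposition~\ref{prop:key},
\[
  (z,\phi)\longmapsto\big(\Pi(z+h(B)),\,\phi_B\big),\qquad B=B(z,\phi),
\]
maps $[\frac12,2]\times\mathcal C$ into itself. Suppose that $z_n\to z$ and that
$\phi_n\to\phi$ weakly. Then $u_{\phi_n}\to u_\phi$ pointwise. By \eqref{eq:D} and dominated
convergence, the corresponding functions $D$ converge in $L^1$. Hence
$B(z_n,\phi_n)\to B(z,\phi)$ by \eqref{eq:HS}, and the images converge in norm. As $\mathcal C$
is weakly sequentially compact, the map is continuous with compact range. Schauder's theorem
gives a fixed point.

By \eqref{eq:rough} and \eqref{eq:Psi}, for small $k$ we have $h(B)>0$ if $z=\frac12$ and
$h(B)<0$ if $z=2$. In both cases $\Pi(z+h(B))\ne z$. So the fixed point has $\frac12<z<2$, and
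therefore $h(B)=0$.
\end{proof}

\noindent
From now on $(z,\phi)$ is this fixed point, and $B=B(z,\phi)$. By \eqref{eq:flat}, $\Delta$ has
no zero on $\{p^2=\mu\}$, so $K=K_T^\Delta$ is comparable to $1+p^2$. By
Proposition~\ref{prop:h}(c), $K+V\ge0$, with kernel spanned by $K^{-1}v\phi$. The Fourier
transform of this function is a multiple of $\Delta/(2K)$. Proposition~\ref{prop:min} now shows
that the minimiser of $\mathcal F_T$ exists, is unique up to a phase, and has gap function $\Delta$.

To compute the energy gap, put $y(\omega)=z^2|u_\phi(k\omega)|^2$, and let $\eps=o(1)$ be as in
Proposition~\ref{prop:key}. Evaluating $E$ on $\{p^2=\mu\}$ gives
$\Xi(T)\le T_cf\min_\omega\sqrt{y(\omega)}\le C_1T_c$. Points with $|s|>C_1$ have $E>C_1T_c$ and
do not matter for the infimum. For $|s|\le C_1$, \eqref{eq:osc} gives
$E(p)\ge|\Delta(p)|\ge T_cf\,(\sqrt{y(\omega)}-C\eps)$. Together with $h(B)=0$ in \eqref{eq:key},
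we arrive at
\begin{equation}\label{eq:final}
  \frac{\Xi(T)}{T_cf}=\min_\omega\sqrt{y(\omega)}+O(\eps),\qquad
  \int_{S^2}U(k\omega)\,\Psi_t(y(\omega))\ud\omega=O(\eps),
\end{equation}
where $U(k\omega)=1+o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
Existence and uniqueness were just shown. By \eqref{eq:rough} and \eqref{eq:Psi}, $z=1+o(1)$.
Hence $y=1+o(1)$, and \eqref{eq:final} gives the first formula in \eqref{eq:main}. The second
follows from \eqref{eq:Tc} and $M(k)=m_k+o(k)$, since $-2\pi^2m_k/k=\pi/(2ka_k)$. If
$|x|V\in L^1$, Proposition~\ref{prop:M}(a) allows us to replace $a_k$ by $a$. Formula
\eqref{eq:old} and the corollary follow from the behaviour of $f$ at $t=0$ and $t=1$ given in
Proposition~\ref{prop:f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
(i) By Proposition~\ref{prop:kernel} and \eqref{eq:D}, the operators $B$ and $B_c$ satisfy the
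hypothesis of Proposition~\ref{prop:moments} with a fixed $C_0$, and they tend to $B_*$ uniformly
in $T$. So $u_\phi=u_{\phi_B}$ and $u_{\phi_{B_c}}$ have uniformly bounded gradients. As
$|p-k\omega|\le k\theta|s|$, we may take $\eps=C\theta$, which is $o(\mu)$. By
Proposition~\ref{prop:moments} and dominated convergence,
\[
  |u_\phi(k\omega)|^2=\iint(v\phi)(x)\,(v\phi)(x')\cos\big(k\omega\cdot(x-x')\big)\ud x\ud x'
  =1-\mu\,\omega\cdot Q\omega+o(\mu),
\]
uniformly in $\omega$ and $T$. In particular $y=z^2+O(\mu)$. Then \eqref{eq:final} and
\eqref{eq:Psi} give $z^2=1+O(\mu)$, and hence
\[
  \Psi_t(y(\omega))=\Psi_t'(1)\,(y(\omega)-1)+O(\mu^2).
\]
Inserting this into \eqref{eq:final} yields $\int_{S^2}(y-1)\ud\omega=o(\mu)$, that is,
$z^2=1+\frac13\mu\tr Q+o(\mu)$. Thus $\min_\omega y=1-2q\mu+o(\mu)$, which proves the formula for
$\Xi(T)$. The two formulas for $\Xi(0)$ follow from it, \eqref{eq:Tc} and
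Proposition~\ref{prop:M}(b).

(ii) For radial $V$, every $\phi'\in\mathcal C$ has $u_{\phi'}(p)=\int v\phi'\,j(|p||x|)\ud x$. By
\eqref{eq:jLip} with $\tau^2=1+\theta s$, we may take $\eps=C\theta$. The functions $y(\omega)$ and
$U(k\omega)$ are constant. So \eqref{eq:final} and \eqref{eq:Psi} give $y=1+O(\theta)$, and then
$\Xi(T)=T_cf\,(1+O(\theta))$.

(iii) By (ii) and \eqref{eq:Tc},
\[
  \Xi(0)=8e^{-2}\mu\,e^{-2\pi^2M(k)/k}\,(1+O(\theta)).
\]
By Proposition~\ref{prop:M}(b) and (c), $M$ is analytic at $0$, with
$M(k)=m_*+\frac{r_e}{8\pi}k^2+O(k^3)$. Hence
\[
  -\frac{2\pi^2M(k)}k=\frac\pi{2ka}+\sum_{n\ge1}c_nk^n,\qquad c_1=-\frac\pi4r_e,
\]
and the series converges for small $k$. Finally, $\theta=O(e^{\pi/(2ka)})$ by \eqref{eq:Tc}.
\end{proof}

\end{document}
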